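\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\hM}{\widehat M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\st}{st}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the embedding dimension of sparse convex codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
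Cruz, Giusti, Itskov and Kronholm realized every max intersection-complete code with $k$ maximal codewords by open, and by closed, convex sets in dimension $\max\{2,k-1\}$. We show that if no codeword has more than $s$ neurons, then dimension $(2s+1)(3+2\sqrt2)^s$ suffices, however many neurons and codewords there are. This disproves a conjecture of Jeffs, Siegel, Staudinger and Wang on Steiner triple codes. We also show that dimension $4^{s-o(s)}$ can be necessary, and that $4$ is the exact base of growth when maximal codewords share $o(s)$ neurons. Finally, max intersection-completeness cannot be weakened to convexity, even for $s=3$.
\end{abstract}

\maketitle

\section{Introduction.}
A hippocampal place cell fires when an animal is in a roughly convex part of its environment, and at any one location only a small part of the population fires. To model this \cite{CIVY}, one assigns to each neuron $i\in[n]$ a subset $U_i$ of a stimulus space $X$ and records which sets of neurons are active together:
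\[
\code(\U,X)=\big\{\{i\in [n] : p\in U_i\} : p\in X\big\}\subseteq 2^{[n]},\qquad \U=\{U_1,\dots,U_n\}.
\]
Any family $\C\subseteq 2^{[n]}$ is called a {\it code}, and its members are {\it codewords}. We write $M=M(\C)$ for the set of codewords that are maximal under inclusion, and $\hM$ for the set of all intersections of one or more members of $M$.

\begin{definition}
The {\it open embedding dimension} $\odim\C$ is the least $d$ such that $\C=\code(\U,X)$ for open convex sets $U_i\subseteq X\subseteq\R^d$. The {\it closed embedding dimension} $\cdim\C$ is defined likewise with closed convex sets. A code is {\it max intersection-complete} if $\hM\subseteq\C$, and {\it $s$-sparse} if every codeword has at most $s$ elements. It has {\it overlap at most $r$} if any two distinct maximal codewords share at most $r$ neurons.
\end{definition}

Cruz, Giusti, Itskov and Kronholm \cite[Theorem 1.2]{CGIK} proved that both embedding dimensions of a max intersection-complete code with $k$ maximal codewords are at most $\max\{2,k-1\}$. Jeffs \cite{Jeffs} showed that this cannot be improved as a function of $k$. His examples include $s$-sparse codes with $\odim\C=\binom{s}{\lfloor s/2\rfloor}$. For an $s$-sparse code, however, $k$ may be as large as $\binom ns$. Does the dimension of the stimulus space have to grow with the population, or only with the number of neurons active at once?

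Two partial answers were known. Convex $2$-sparse codes embed in $\R^3$ \cite{JOSWY}. Also, $\cdim\C\le 2s-1$ if $\C$ is $s$-sparse and contains the intersection of {\it every} two of its codewords \cite{Jeffs}. For open sets the expectation was the opposite: Jeffs, Siegel, Staudinger and Wang \cite{JSSW} conjectured that $\odim$ is unbounded already on the $3$-sparse codes that come from Steiner triple systems. Our main result removes the dependence on $k$ and $n$, for open and closed sets alike. Put
\[
N(s,r)=\sum_{t=0}^{r}\binom st\binom{2s-t}{s}.
\]
The number $N(s,s)$ is the central Delannoy number, which is at most $(3+2\sqrt2)^s$.

\begin{theorem}\label{t:upper}
Let $\C$ be an $s$-sparse max intersection-complete code with overlap at most $r$, where $0\le r<s$. Then
\[
\odim\C,\ \cdim\C\ \le\ (2s+1)\,N(s,r)\ \le\ (2s+1)(3+2\sqrt2)^s .
\]
\end{theorem}

The overlap hypothesis is vacuous for $r=s-1$. In particular the conjecture of \cite{JSSW} is false. Jeffs' examples show that some exponential dependence on $s$ is necessary, and one might guess that they are extremal. Our second result shows that they are far from it.

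\begin{theorem}\label{t:lower}
For every $s\ge4$ there is an $s$-sparse max intersection-complete code $\C$ with overlap at most $3$ such that
\[
\odim\C,\ \cdim\C\ \ge\ \frac1{s-1}\binom{2s-4}{s-2}-1 .
\]
\end{theorem}

Since $N(s,r)\le 4^s\sum_{t\le r}\binom st$, the two theorems match whenever $3\le r=o(s)$. In that range the largest open embedding dimension and the largest closed one are both $4^{s+o(s)}$, and for fixed $r\geq 3$ they are determined up to a factor polynomial in $s$. With no restriction on the overlap we do not determine the base of the exponential; we show only that it lies between $4$ and $3+2\sqrt2<5.83$.

Finally, it was asked in \cite{JSSW} whether the embedding dimensions of all convex $3$-sparse codes are uniformly bounded. They are not, so the combinatorial hypothesis of Theorem \ref{t:upper} cannot be replaced by convexity.

\begin{theorem}\label{t:three}
For every $d\geq 1$ there is a $3$-sparse code on $160d+161$ neurons whose open and closed embedding dimensions are both finite and greater than $d$.
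\end{theorem}

\section{Convex $3$-sparse codes.}
Both the positive and the negative phenomena are visible when $s=3$, and we begin there.

\subsection{Steiner triple codes.}
A Steiner triple system on $[n]$, $n\geq 7$, is a family of triples that covers every pair exactly once. Its code consists of the triples, the singletons and $\varnothing$. The following direct argument gives a better constant than Theorem \ref{t:upper} and illustrates its proof.

\begin{proposition}
Every Steiner triple code has open embedding dimension at most $27$.
\end{proposition}

\begin{proof}
For a triple $\sigma$ of the system let $f_\sigma(t)=\prod_{l\in\sigma}(t-l)^2$. Its seven coefficients have $28$ products of two factors, one of which is the constant $1$. The other $27$ define a point $p_\sigma\in\R^{27}$, and there are affine functions $L_{ij}$ with $L_{ij}(p_\sigma)=f_\sigma(i)f_\sigma(j)$. We work in the affine hull of $P=\conv\{p_\sigma\}$.

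For a triple $\tau=\{i,j,l\}$ put $g_{\tau,i}=4L_{jl}-L_{ij}-L_{il}$. This function vanishes at $p_\tau$, and is negative at $p_\sigma$ if $\sigma\ne\tau$ contains $j$ or $l$. The sum $g_{\tau,i}+g_{\tau,j}+g_{\tau,l}$ is positive at every $p_\sigma$ with $\sigma\neq\tau$. Hence the non-empty open sets
\[
W_\tau=\{z\in\Int P : g_{\tau,i}(z)<\eps\text{ for all } i\in\tau\}
\]
shrink to the points $p_\tau$ as $\eps\to0$. Let $U_i=\conv\bigcup_{\tau\ni i}W_\tau$. For small $\eps$ the sets $W_\tau$ are disjoint and $g_{\tau,i}<\eps$ on $U_j\cup U_l$, so that $U_i\cap U_j=W_\tau$. Thus the codewords with more than one neuron are exactly the triples. The singletons occur because the connected set $U_i$ is not a union of two or more of the $W_\tau$.
\end{proof}

\subsection{Sparsity alone does not bound the dimension.}
We now prove Theorem \ref{t:three}. We force line segments to pass through prescribed sets in a prescribed order, as in \cite{JLY}, and then count sign patterns, as in \cite{AFR}. We use Warren's theorem \cite{Warren}: if $w\ge v$, then $w$ real polynomials of degree at most $\delta$ in $v$ variables have at most $(4\mathrm e\delta w/v)^v$ sign patterns without zeros.

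\begin{proof}[Proof of Theorem \ref{t:three}]
Let $m=40(d+1)$ and let $(\epsilon_{jt})$ be an $m\times m$ matrix of signs. Let $B_j\subset\R^m$ be the open ball of radius $1/(4m)$ about the $j$th basis vector, and let $H_t^\pm=\{z:\pm\sum_j\epsilon_{jt}z_j>1/2\}$. Consider the $4m+1$ open convex sets
\[
L_j=B_j\times(0,3m),\qquad A_t^\pm=H_t^\pm\times(3t-\tfrac52,3t-\tfrac12),\qquad Z_u=\R^m\times(3u-1,3u+1),
\]
where $1\le j,t\le m$ and $0\le u\le m$. Their code $\C_\epsilon$ is $3$-sparse, and their closures have the same code. The code records that $A_t^+\cap A_t^-=\varnothing$, that $L_j$ meets $Z_0$ and $Z_m$, and that $L_j$ is covered by the chain
\[
Z_0,\ A_1^{\epsilon_{j1}},\ Z_1,\ \dots,\ A_m^{\epsilon_{jm}},\ Z_m,
\]
in which only consecutive members intersect.

Suppose $\C_\epsilon$ has an open or a closed convex realization in $\R^d$, and use the same names for its sets. Pick $p_j\in L_j\cap Z_0$ and $p'_j\in L_j\cap Z_m$. The segment from $p_j$ to $p_j'$ is connected, so any two consecutive members of the chain meet on it. We obtain points $\alpha_{jt}\in Z_{t-1}\cap A_t^{\epsilon_{jt}}$ and $\beta_{jt}\in Z_{t}\cap A_t^{\epsilon_{jt}}$ on the segment. The members up to $Z_{t-1}$ and the members from $Z_t$ on cover disjoint subintervals containing $p_j$ and $p_j'$ respectively, so $\alpha_{jt}$ precedes $\beta_{jt}$.

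Disjoint polytopes can be strictly separated. Hence there are affine functions $\varphi_t,\psi_t$ such that, for all $j$, we have $\varphi_t(\alpha_{jt})<0<\varphi_t(\beta_{jt})$ and $\psi_t$ has sign $\epsilon_{jt}$ at both points. Then $\varphi_t(\beta_{jt})\psi_t(\alpha_{jt})-\varphi_t(\alpha_{jt})\psi_t(\beta_{jt})$ has sign $\epsilon_{jt}$, and it is a positive multiple of
\[
\varphi_t(p_j')\psi_t(p_j)-\varphi_t(p_j)\psi_t(p_j').
\]
These are $m^2$ polynomials of degree $4$ in at most $4m(d+1)=m^2/10$ variables. By Warren's theorem they produce at most $(160\mathrm e)^{m^2/10}<2^{m^2}$ sign matrices. So some $\C_\epsilon$ has neither kind of realization in $\R^d$.
\end{proof}

\section{Sparse max intersection-complete codes embed in bounded dimension.}
In this section $\C$ is as in Theorem \ref{t:upper}. We may assume that every neuron occurs in some codeword. A {\it face} is a subset $\alpha$ of a codeword, and $\langle\alpha\rangle\in\hM$ denotes the intersection of the maximal codewords containing $\alpha$.

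The realization in \cite{CGIK} spends one dimension on each maximal codeword. We use instead a small space of functions on $M$ which can approximately read off the intersection of a variable maximal codeword with any fixed one.

\begin{lemma}\label{l:read}
For every $\eta>0$ there is a space $V$ of real functions on $M$, containing the constants and of dimension at most $N(s,r)$, with the following property. For each $\xi\in\hM$ there is $D_\xi\in V$ with $D_\xi\geq1$ such that, for every $F\colon 2^\xi\to[-1,1]$, some $f\in V$ satisfies
\[
|f(\sigma)-F(\sigma\cap\xi)D_\xi(\sigma)|\le\eta D_\xi(\sigma)\qquad\text{for all }\sigma\in M\text{ with }\sigma\not\supseteq\xi .
\]
\end{lemma}

The proof is in Section \ref{s:read}. It evaluates monomials at very widely spaced numbers, as in the stretched grids of \cite{BMN}, so that a single monomial dominates. We combine the lemma with the polynomials $\prod(t-l)^2$ that underlie neighborly polytopes, and hence the closed realizations of \cite{Jeffs}. Products of squared differences are used in a similar way to bound sign-rank independently of the size of a matrix \cite{HHPTZ,GHIS}.

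\begin{proposition}\label{p:main}
Suppose $|M|\ge2$. There are a full-dimensional polytope $P\subset\R^d$, with $1\le d<(2s+1)N(s,r)$, and finite sets $\mathcal H_1,\dots,\mathcal H_n$ of affine functions such that:
\begin{itemize}
\item[(i)] for every $z\in P$, both $\{i: h(z)\le0\ \forall h\in\mathcal H_i\}$ and $\{i: h(z)<0\ \forall h\in\mathcal H_i\}$ belong to $\hM\cup\{\varnothing\}$;
\item[(ii)] for every non-empty $\tau\in\hM$, both sets equal $\tau$ on some open ball contained in $P$.
\end{itemize}
\end{proposition}

\begin{proof}
Extend each $\sigma\in M$ to an $s$-element set $\tilde\sigma$ by adding integers greater than $n$. The coefficients of $\prod_{l\in\tilde\sigma}(t-l)^2$, viewed as functions of $\sigma$, span a space $\mathcal E$ of dimension at most $2s+1$ that contains the constants. For $\tau\in\hM$ it also contains
\[
E_\tau(\sigma)=\sum_{i\in\tau}\prod_{l\in\tilde\sigma}(i-l)^2 .
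\]
This is $0$ if $\sigma\supseteq\tau$ and at least $1$ otherwise. Let $R\ge1$ bound all the $E_\tau$, let $m=|\hM|$, and put $\delta_\tau=(4mR^2)^{-|\tau|}$.

Apply Lemma \ref{l:read} with $\eta=\frac12(4mR^2)^{-s}$. Let $\mathcal W$ be the span of all products of an element of $V$ and an element of $\mathcal E$. Given $\rho\subsetneq\tau\subseteq\xi$ in $\hM$, take $F(\nu)=\one[\nu\cap\tau=\rho]-\frac32\delta_\tau$ and multiply the resulting $f$ by $E_\tau$. We get $g_{\xi,\tau,\rho}\in\mathcal W$ satisfying
\begin{equation}\label{e:g}
\big(\one[\sigma\cap\tau=\rho]-2\delta_\tau\big)D_\xi E_\tau\ \le\ g_{\xi,\tau,\rho}\ \le\ \big(\one[\sigma\cap\tau=\rho]-\delta_\tau\big)D_\xi E_\tau
\end{equation}
at every $\sigma\in M$; when $\sigma\supseteq\xi$, all three terms vanish. Let $R'\geq1$ bound all these functions from above, and set
\[
K=5mRR',\qquad \lambda_{\xi,\tau}=K^{(s+1)(s-|\xi|)+s-|\tau|},\qquad \Lambda=\max\lambda_{\xi,\tau},\qquad \eps=\frac1{8mnRR'\Lambda}.
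\]
Thus $\lambda_{\xi,\tau}$ drops by a factor of at least $K$ whenever $(|\xi|,|\tau|)$ increases lexicographically. Put $b_{\xi,\tau}=\lambda_{\xi,\tau}(\eps E_\xi+\eps^2)$, a positive element of $\mathcal W$.

For a probability measure $\mu$ on $M$ write $f(\mu)=\sum_\sigma\mu(\sigma)f(\sigma)$. The functionals $f\mapsto f(\mu)$ on $\mathcal W$ form a polytope $P$, on which the elements of $\mathcal W$ are affine functions. As $1\in\mathcal W$, we have $\dim P<\dim\mathcal W\le(2s+1)N(s,r)$. As the $E_\sigma$ distinguish the elements of $M$, we have $\dim P\ge1$. We regard $P$ inside its affine hull and define
\[
\mathcal H_i=\{\,g_{\xi,\tau,\rho}-b_{\xi,\tau}\ :\ \rho\subsetneq\tau\subseteq\xi\text{ in }\hM,\ i\in\tau\setminus\rho\,\}.
\]
Say that $\mu$ {\it satisfies} $i$ if $h(\mu)\le0$ for all $h\in\mathcal H_i$.

\medskip\noindent{\it Step 1: estimates.}
Suppose $\mu$ satisfies every neuron of a non-empty face $\alpha$, and let $\tau=\langle\alpha\rangle$. Let $\tau\subseteq\upsilon\subseteq\xi$ in $\hM$, and let $G$ be the sum of $g_{\xi,\upsilon,\rho}$ over all $\rho\subsetneq\upsilon$ in $\hM$ with $\rho\not\supseteq\tau$. Each such $\rho$ omits an element of $\alpha$. Moreover, $\sigma\cap\upsilon$ is such a $\rho$ exactly when $\sigma\not\supseteq\tau$. Therefore
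\begin{equation}\label{e:G}
G(\mu)\le m\,b_{\xi,\upsilon}(\mu),\qquad G\ge\big(\one[\sigma\not\supseteq\tau]-2m\delta_\upsilon\big)D_\xi E_\upsilon\ \text{ on }M .
\end{equation}
For $\upsilon=\tau$ we have $G\ge E_\tau/2$, so
\begin{equation}\label{e:thin}
E_\tau(\mu)\le 2m\lambda_{\xi,\tau}\big(\eps E_\xi(\mu)+\eps^2\big)\qquad\text{for every }\xi\in\hM\text{ containing }\tau .
\end{equation}
Taking also $\xi=\tau$ and using $2m\Lambda\eps\le1/2$, we obtain
\begin{equation}\label{e:abs}
E_\tau(\mu)\le4m\Lambda\eps^2\le\frac{\eps}{2R'} .
\end{equation}
In particular, with $\alpha=\{i\}$,
\begin{equation}\label{e:mass}
\text{if $\mu$ satisfies $i$, then }\mu\{\sigma: i\notin\sigma\}<\frac1{mn}.
\end{equation}

\medskip\noindent{\it Step 2: proof of {\rm(i)}.}
Let $\alpha\neq\varnothing$ be either of the two sets in (i) at the point given by $\mu$. By \eqref{e:mass} some $\sigma\in M$ contains $\alpha$, so $\alpha$ is a face. Let $\tau=\langle\alpha\rangle$ and $j\in\tau$. We must show $j\in\alpha$. Take $g-b_{\xi,\tau'}\in\mathcal H_j$, where $g=g_{\xi,\tau',\rho}$ and $j\in\tau'\setminus\rho$. It suffices to show that either this function lies in $\mathcal H_i$ for some $i\in\alpha$, or $g(\mu)<b_{\xi,\tau'}(\mu)$.

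\smallskip\noindent{\it Case 1: $\tau\subseteq\tau'$.}
If $\alpha\subseteq\rho$ then $j\in\tau\subseteq\rho$, which is false. So some $i\in\alpha$ lies in $\tau'\setminus\rho$, and the function lies in $\mathcal H_i$.

\smallskip\noindent{\it Case 2: $\tau\not\subseteq\tau'$ and $\tau\subseteq\xi$.}
Let $\upsilon=\langle\tau\cup\tau'\rangle\subseteq\xi$, so that $|\upsilon|>|\tau'|$, and form $G$ as in Step 1. We claim that $g\le2RG$ on $M$. If $\sigma\not\supseteq\tau$, then $g\le RD_\xi$ and $G\ge D_\xi/2$. If $\sigma\supseteq\tau\cup\tau'$, both sides vanish. If $\sigma\supseteq\tau$ and $\sigma\not\supseteq\tau'$, then $\sigma\cap\tau'\ne\rho$ because $j\in\sigma$, and \eqref{e:g} and \eqref{e:G} give
\[
g\le-\delta_{\tau'}D_\xi\le-4mR^2\delta_\upsilon D_\xi\le2RG .
\]
This proves the claim. Hence $g(\mu)\le2mR\,b_{\xi,\upsilon}(\mu)<b_{\xi,\tau'}(\mu)$.

\smallskip\noindent{\it Case 3: $\tau\not\subseteq\xi$.}
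By \eqref{e:g}, $g(\sigma)\le0$ whenever $j\in\sigma$, so $g\le R'E_\tau$ on $M$. Suppose first that $\tau\cup\xi$ is a face, and let $\zeta=\langle\tau\cup\xi\rangle$. Then $|\zeta|>|\xi|$ and $E_\zeta\le R(E_\tau+E_\xi)$. Apply \eqref{e:thin} with $\zeta$ in place of $\xi$, and move the $E_\tau$ term to the left using $2m\Lambda R\eps\le1/2$. This yields
\[
g(\mu)\le R'E_\tau(\mu)\le4mRR'\lambda_{\zeta,\tau}\big(\eps E_\xi(\mu)+\eps^2\big)<b_{\xi,\tau'}(\mu).
\]
If $\tau\cup\xi$ is not a face, then $E_\tau+E_\xi\ge1$ on $M$. By \eqref{e:abs}, $E_\xi(\mu)\ge1/2$ and $g(\mu)\le\eps/2<b_{\xi,\tau'}(\mu)$.

\medskip\noindent{\it Step 3: proof of {\rm(ii)}.}
Let $\mu$ be uniform on the maximal codewords containing $\tau$. For $j\in\tau$, \eqref{e:g} gives $h(\mu)<0$ for all $h\in\mathcal H_j$. For $j\notin\tau$ we have $\mu\{\sigma:j\notin\sigma\}\ge1/m$, so $h(\mu)>0$ for some $h\in\mathcal H_j$ by \eqref{e:mass}. These strict inequalities persist on a neighborhood, which meets $\Int P$.
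\end{proof}

It remains to add the codewords outside $\hM$. For this we cut small caps from a round body, following the monotonicity argument of \cite[Section 3]{CGIK}.

\medskip\noindent{\bf Theorem \ref{t:upper}.}
An $s$-sparse max intersection-complete code $\C$ with overlap at most $r$ satisfies $\odim\C,\cdim\C\le(2s+1)N(s,r)$.

\begin{proof}
If $|M|=1$, dimension $2$ suffices by \cite{CGIK}. Otherwise take $P$ and $\mathcal H_i$ from Proposition \ref{p:main}. Choose $T>1+\max_P|z|^2$ and let
\[
\tilde P=\{(z,t)\in P\times\R: 0\le t\le T-|z|^2\}.
\]
For each non-empty $\kappa\in\C\setminus\hM$ choose $\sigma_\kappa\in M$ containing $\kappa$, and a closed ball $B_\kappa$ inside the ball that (ii) provides for $\sigma_\kappa$. Take these balls pairwise disjoint, with centers $z_\kappa$ and a common radius $\varrho<1$. The function $a_\kappa(z)=T-|z|^2+|z-z_\kappa|^2-\varrho^2$ is affine and positive on $P$. A point of $\tilde P$ with $t\ge a_\kappa(z)$ has $z\in B_\kappa$.

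Let $U_i$ consist of the points of $\tilde P$ such that $h(z)\le0$ for all $h\in\mathcal H_i$, and $t\le a_\kappa(z)$ for all $\kappa$ with $i\in\sigma_\kappa\setminus\kappa$. Let $U_i'$ be defined in the same way from $\Int\tilde P$ and strict inequalities. For either family, the only codewords that occur in the body over $B_\kappa$ are $\sigma_\kappa$ and $\kappa$, and both do occur. Elsewhere, and for all small $t>0$, the codewords are those of Proposition \ref{p:main}. So the non-empty codewords of both families are exactly those of $\C$. Take $X=\R^{d+1}$ if $\varnothing\in\C$, and let $X$ be the union of the sets otherwise.
\end{proof}

\section{The embedding dimension can grow like $4^s$.}
The geometric input for Theorem \ref{t:lower} is a dual form of Jeffs' sunflower theorem \cite{Sunflowers}. Its proof, in Section \ref{s:sun}, adapts his supporting hyperplane argument.

\begin{lemma}\label{l:sun}
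Let $K_1,\dots,K_q\subseteq\R^d$, $q\ge2$, be convex sets with $K_i\cap K_j=W\ne\varnothing$ for all $i\ne j$, and suppose they all have the same affine hull $A$ as $W$. Let $P\subseteq A$ be a polytope disjoint from the closure of $W$. Then there are affine functions $g_1,\dots,g_q$ such that $g_i\le0$ on $K_j$ for all $j\ne i$, and $g_1+\dots+g_q>0$ on $P$.
\end{lemma}

For open sets the hypothesis on affine hulls is automatic. For closed sets we enforce it by adding a non-maximal codeword, a device related to \cite[Theorem 3.7]{GJMS}.

Fix $q\ge2$. Let $H$ be a finite $2q$-uniform hypergraph on a linearly ordered vertex set. Assume it is {\it linear}, that is, two edges share at most one vertex. Split each edge $e$ into its first $q$ vertices $e^-$ and its last $q$ vertices $e^+$. With two new neurons $a,b$, let $\C(H)$ consist of the maximal codewords
\[
e^-\cup\{a\},\qquad e^+\cup\{a,b\}\qquad(e\text{ an edge of }H),
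\]
all their intersections, the sets $e^-$, and $\varnothing$. This code is max intersection-complete and $(q+2)$-sparse, and has overlap at most $3$.

\begin{lemma}\label{l:data}
Suppose $\C(H)$ has an open or a closed convex realization in $\R^d$. Then there are vectors $v_e\in\R^{d+1}$ and $q\times(d+1)$ matrices $G_e$, indexed by the edges, such that no coordinate of any $G_ev_{f}$ is zero and the following holds. If $f^+$ contains the $i$th vertex of $e^-$, then all coordinates of $G_ev_f$ but the $i$th are negative, and the sum of all coordinates is positive.
\end{lemma}

\begin{proof}
Choose a point $p_f$ with codeword $f^+\cup\{a,b\}$, and let $v_f=(p_f,1)$. Fix $e$. Any two of the sets $U_i$, $i\in e^-$, intersect in $W=\bigcap_{i\in e^-}U_i$. Suppose the sets are closed. A point with codeword $e^-$ then has a neighborhood in which only neurons of $e^-$ are active, and the only non-empty codeword contained in $e^-$ is $e^-$ itself. So these $U_i$ coincide with $W$ in that neighborhood. Thus, in both the open and the closed case, they have the same affine hull as $W$.

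Let $P$ be the convex hull of those $p_f$ for which $f^+$ meets $e^-$. It lies in $U_b$, which misses the closure of $W$. Take the functions from Lemma \ref{l:sun}, subtract a small generic positive constant from each, and use them as the coordinates of $G_e$.
\end{proof}

\begin{remark}
The same device shows that $\cdim$ can be exponential in the number of neurons; according to \cite{Lienkaemper}, no code with $n<\cdim\C<\infty$ was known in 2022. For $m\ge2$ take the maximal codewords $[m]\cup\{a\}$ and $F\cup\{a,b\}$, where $F\subset[m]$ and $|F|=\lfloor m/2\rfloor$, together with their intersections, $[m]$ and $\varnothing$. As above, Lemma \ref{l:sun} applies to the sets $K_F=\bigcap_{i\in F}U_i$ and the convex hull of points $p_F\in K_F\cap U_b$. The matrix $(g_F(p_{F'}))$ is strictly diagonally dominant, so the $p_F$ are affinely independent. Hence $\cdim\ge\binom{m}{\lfloor m/2\rfloor}-1$ on $m+2$ neurons.
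\end{remark}

\subsection{Homogeneous realizations.}
A single sunflower in $\C(H)$ forces only about $q$ dimensions. To make many sunflowers act together we first regularize the realization by Ramsey theory, in the spirit of \cite{BM}.

A {\it row} or a {\it column} is a strictly increasing $q$-tuple of real numbers, labelled as one or the other. A {\it configuration} is a finite family of rows and columns in which each member meets at most one other, and two members that meet are a row and a column with exactly one common entry. Two lists of members of configurations have the same {\it type} if an order-preserving bijection of their entries carries one list to the other, term by term and respecting the labels.

\begin{lemma}\label{l:hom}
Suppose that every $\C(H)$ has an open or a closed convex realization in $\R^d$, and let $D=d+1$. There is an ordered field $\F\supset\R$ such that, in every configuration, one can attach a vector $v_y\in\F^D$ to each column $y$ and a $q\times D$ matrix $G_x$ over $\F$ to each row $x$, with these properties:
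\begin{itemize}
\item[(a)] no coordinate of $G_xv_y$ is zero;
\item[(b)] if $x_i$ is an entry of $y$, then all coordinates of $G_xv_y$ but the $i$th are negative, and the sum of all coordinates is positive;
\item[(c)] the sign of an integer polynomial in the vectors and matrices attached to a list depends only on the type of the list, and not on the configuration containing it.
\end{itemize}
\end{lemma}

The proof is in Section \ref{s:hom}. We now assume the hypothesis of this lemma and fix such data. An element of $\F$ is {\it finite} if its absolute value is bounded by an integer, and then $\st$ denotes its standard part in $\R$. For positive elements write $\alpha\lesssim\beta$ if $\alpha/\beta$ is finite, and $\alpha\asymp\beta$ if also $\beta\lesssim\alpha$. Put
\[
\Gamma(x,y)=\|G_xv_y\|_\infty>0 .
\]
By (c), the finiteness and the standard part of a ratio of products of such quantities depend only on the type.

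The {\it position} of a row $x$ relative to a column $y$ disjoint from it is $c=(c_1,\dots,c_q)$, where $c_i=\#\{j:y_j<x_i\}$. Positions are the weakly increasing sequences in $\{0,\dots,q\}$, so there are $\binom{2q}q$ of them. The first consequence of homogeneity is a pigeonhole principle.

\begin{lemma}\label{l:pigeon}
Let $x^0,\dots,x^D$ be rows of a configuration, and let $\mathcal Y$ be a set of its columns disjoint from these rows. Suppose that each $x^a$ has the same position relative to all $y\in\mathcal Y$. Then there are $a\ne b$ such that
\[
\frac{\Gamma(x^a,y')}{\Gamma(x^a,y)}\asymp\frac{\Gamma(x^b,y')}{\Gamma(x^b,y)}\qquad\text{for all }y,y'\in\mathcal Y .
\]
\end{lemma}

\begin{proof}
By (c), some coordinate functional $g_a$ of $G_{x^a}$ satisfies $|g_a(v_y)|=\Gamma(x^a,y)$ for all $y\in\mathcal Y$. These $D+1$ functionals on $\F^D$ satisfy a non-trivial relation $\sum\lambda_ag_a=0$. By Cramer's rule we may take the $\lambda_a$ to be integer polynomials in their entries. For each $y$, the two largest of the numbers $|\lambda_ag_a(v_y)|$ are non-zero and have ratio between $1$ and $D$. By (c), the same two indices $a,b$ serve for all $y\in\mathcal Y$.
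\end{proof}

We apply this in one particular configuration. For $0\le l\le q$ choose disjoint open intervals $Z_{l,1},\dots,Z_{l,q}$ in $(l+\frac14,l+\frac34)$, ordered from left to right. For each position $c$ choose a row $x(c)$ with $i$th entry in $Z_{c_i,i}$, so that these rows are pairwise disjoint. Take the column $y=(1,\dots,q)$ and, for $\omega\in\{\pm1\}^q$, the columns $y(\omega)=y+\gamma_\omega\omega$, with distinct $\gamma_\omega\in(0,\frac14)$. Then $x(c)$ has position $c$ relative to all these columns. Define
\[
S_\omega(c)=\frac{\Gamma(x(c),y(\omega))}{\Gamma(x(c),y)}\in\F,\qquad u(c)=\st\frac{G_{x(c)}v_y}{\Gamma(x(c),y)}\in\R^q .
\]
One may think of $S_\omega(c)$ as the rate at which $\Gamma$ grows when the column moves in direction $\omega$. The next lemma says that this rate cannot drop when the column passes an entry of the row, and that it must jump unless the vector $u$ singles out that entry.

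\begin{lemma}\label{l:wall}
Let $c,c'$ be positions that differ only in the $i$th entry. Suppose that either $(c_i,c_i')=(j,j-1)$ and $\omega_j=1$, or $(c_i,c_i')=(j-1,j)$ and $\omega_j=-1$. Then $S_\omega(c)\lesssim S_\omega(c')$. If $S_\omega(c)\asymp S_\omega(c')$, then $u(c)=u(c')$, and this vector has exactly one positive coordinate, namely the $i$th.
\end{lemma}

The proof is in Section \ref{s:wall}.

\subsection{Counting growth rates.}
With $q=s-2$, Theorem \ref{t:lower} follows from this statement.

\medskip\noindent{\bf Theorem \ref{t:lower}.}
For every $q\ge2$ there is an $H$ such that both embedding dimensions of $\C(H)$ are at least $\frac1{q+1}\binom{2q}q-1$.

\begin{proof}
Otherwise the hypothesis of Lemma \ref{l:hom} holds with $D<\frac1{q+1}\binom{2q}q$. More than $D$ positions then have the same value of $\sum_ic_i$ modulo $q+1$, and any two of them differ in at least two entries. By Lemma \ref{l:pigeon}, two of them, $c$ and $c'$, satisfy $S_\omega(c)\asymp S_\omega(c')$ for every $\omega$.

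Let $\omega_j=1$ if $\#\{i:c'_i<j\}>\#\{i:c_i<j\}$, and $\omega_j=-1$ otherwise. Walk through positions from $c$ down to the entrywise minimum of $c$ and $c'$, and then up to $c'$, changing one entry by $1$ at each step. This is possible if we lower the entries from left to right and raise them from right to left. If a step lowers the $i$th entry from $j$ to $j-1$, then $c'_i<j\le c_i$, and so $\omega_j=1$. If it raises that entry from $j-1$ to $j$, then $c_i<j\le c_i'$, and so $\omega_j=-1$. Thus Lemma \ref{l:wall} applies to every step.

Along the walk $S_\omega$ is non-decreasing for $\lesssim$, and its first and last values are comparable. So all its values are comparable. By Lemma \ref{l:wall}, $u$ is constant along the walk, and every step changes the entry indexed by the unique positive coordinate of $u$. This is impossible, because $c$ and $c'$ differ in at least two entries.
\end{proof}

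\section{Appendix: supporting proofs.}

\subsection{Proof of Lemma \ref{l:read}.}\label{s:read}
Call a sequence of integers $0\le e_1\le\dots\le e_s\le2s$ {\it admissible} if its odd entries are distinct and there are at most $r$ of them. Choosing $t$ odd values and a multiset of $s-t$ even values shows that there are $N=N(s,r)$ admissible sequences. Extend each $\sigma\in M$ by integers greater than $n$ to a set $\{y_1<\dots<y_s\}$. For a large number $Q$, let $V$ be spanned by the functions $\sigma\mapsto Q^{\sum_je_jy_j}$ with $e$ admissible. The zero sequence gives the constants.

Let $\xi=\{x_1<\dots<x_p\}\in\hM$. Define $w\colon\{0,\dots,2p\}\to\R$ by $w(0)=0$ and
\[
w(2a-1)-w(2a-2)=x_a-\tfrac12,\qquad w(2a)-w(2a-1)=x_a+\tfrac12 .
\]
These increments are weakly increasing and lie in $\frac12+\mathbb Z$. Hence, for an integer $y$, the function $l\mapsto ly-w(l)$ is maximal at
\[
l(y)=\#\{a:x_a\le y\}+\#\{a:x_a<y\},
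\]
and is smaller by at least $\frac12$ everywhere else. Note that $l(y)=2a-1$ if and only if $y=x_a$.

For admissible $e$ with $e_s\le2p$ put
\[
T_e(\sigma)=Q^{\sum_j(e_jy_j-w(e_j))},\qquad \nu(e)=\{x_a: 2a-1\text{ occurs in }e\}.
\]
Let $D_\xi=\sum_eT_e\geq T_0=1$ and $f=\sum_eF(\nu(e))T_e$; both lie in $V$. Suppose $\sigma\not\supseteq\xi$. Then $\xi$ lies in a maximal codeword other than $\sigma$, so $|\sigma\cap\xi|\le r$. Therefore $e^*=(l(y_1),\dots,l(y_s))$ is admissible, and $\nu(e^*)=\sigma\cap\xi$. Every other $e$ has $T_e(\sigma)\le Q^{-1/2}T_{e^*}(\sigma)$. It follows that
\[
|f(\sigma)-F(\sigma\cap\xi)D_\xi(\sigma)|\le2NQ^{-1/2}D_\xi(\sigma),
\]
and we take $Q\ge(2N/\eta)^2$. \qed

\subsection{Proof of Lemma \ref{l:sun}.}\label{s:sun}
We may assume $P\neq\varnothing$, and we work inside $A$. Let $p\in P$. The segments from $p$ to $\Int W$ cross $\partial W$ in a non-empty relatively open set. Boundary points with a unique supporting hyperplane are dense in $\partial W$, so this set contains such a point $z$. Write the hyperplane as $\{h=0\}$, with $h\le0$ on $W$. Then $h(p)>0$.

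Since $\Int K_i\cap\Int K_j=\Int W$ for $i\neq j$, the point $z$ is interior to at most one $K_i$. Every other $K_j$ has a supporting hyperplane at $z$. This hyperplane also supports $W$, so it equals $\{h=0\}$. Thus there is an index $i(h)$ with $h\le0$ on $K_j$ for all $j\ne i(h)$.

By compactness, finitely many such functions $h$ have positive maximum at every point of $P$. By the minimax theorem, some convex combination of them is positive on $P$. Let $g_i$ collect the terms with $i(h)=i$, and extend it affinely to $\R^d$. \qed

\subsection{Proof of Lemma \ref{l:hom}.}\label{s:hom}
An induced subhypergraph of a linear hypergraph is {\it strongly induced} if every other edge contains at most one of its vertices. This relation is transitive. We use the following theorem of Bhat, Ne\v set\v ril, Reiher and R\"odl \cite{BNRR}.

\begin{quote}
Let $J$ and $L$ be finite ordered linear hypergraphs of the same uniformity, and fix a finite number of colors. There is a finite ordered linear hypergraph $H$ of that uniformity such that, however the strongly induced copies of $J$ in $H$ are colored, some strongly induced copy of $L$ has all its strongly induced copies of $J$ in one color.
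\end{quote}
By iteration, the same holds for finitely many $J$ at once.

We turn a configuration into an ordered linear $2q$-uniform hypergraph. Each row $x$ becomes an edge $e$ with $e^-=x$, by adding a block of $q$ new vertices to the right of all the entries. Each column $y$ becomes an edge $f$ with $f^+=y$, by adding such a block to the left. On each side we order the blocks by the first entries of their owners. Then lists of the same type give isomorphic ordered hypergraphs. Each edge meets at most one other, so every set of edges spans a strongly induced subhypergraph.

Enumerate the types of configurations, and also the integer polynomials in each finite number of variables. Let $L_m$ consist of the hypergraphs of the first $m$ configurations, placed side by side. Apply the theorem to $L_m$ and to all $J$ spanned by sets of edges of $L_m$, with $3^m$ colors, obtaining $H_m$. By hypothesis, Lemma \ref{l:data} attaches real vectors and matrices to the edges of $H_m$. Color each copy of $J$ by the signs of the first $m$ polynomials in the data attached to its edges, taken in their induced order.

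A monochromatic copy of $L_m$ provides real data on the first $m$ configurations. These satisfy (a) and (b), and each individual instance of (c) holds for all large $m$. Now take the ultraproduct over $m$ along a non-principal ultrafilter. Its field of scalars is the required $\F$. \qed

\subsection{Proof of Lemma \ref{l:wall}.}\label{s:wall}
We first show that growth rates do not change when a row is moved slightly.

\begin{lemma}\label{l:move}
Let rows $x,x'$ and columns $z,z'$ of a configuration be pairwise disjoint, and let $x$ have the same position relative to $z$ and to $z'$. Suppose that the intervals $\conv\{x_l,x'_l\}$, $1\le l\le q$, are pairwise disjoint and contain no entry of $z$ or $z'$. Then
\[
\Gamma(x,z')/\Gamma(x,z)\asymp\Gamma(x',z')/\Gamma(x',z).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:pigeon} to the configuration formed by $z$, $z'$ and the rows $x^a=x+\frac aD(x'-x)$, $0\le a\le D$. For $a<b$ the list $(x^a,x^b,z,z')$ has the same type as $(x,x',z,z')$, so (c) gives the claim.
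\end{proof}

\begin{proof}[Proof of Lemma \ref{l:wall}]
Let $m=D+6$. For $0\le t\le m$ define the column $y^t=y+\frac t{5m}\omega$, and a row $x^t$ as follows. Put $x^t_i=y^t_j$. For $l\ne i$ choose $x_l^t\in Z_{c_l,l}$, strictly increasing in $t$ and different from the entries of $x(c)$ and $x(c')$. Since $c_l\le j-1$ for $l<i$ and $c_l\ge j$ for $l>i$, each $x^t$ is increasing. We work in the configuration formed by all $x^t$ and $y^t$ together with $x(c)$ and $x(c')$.

The row $x^t$ has position $c$ relative to $y^h$ for $h<t$, and position $c'$ for $h>t$. The type of a list drawn from the $x^t$ and $y^h$ depends only on the relative order of its indices. For $0\le t,h<m$ put
\[
\Phi(t,h)=\frac{G_{x^t}v_{y^h}}{\Gamma(x^m,y^h)}\in\F^q,\qquad
\kappa(t;h,h')=\frac{\|\Phi(t,h')\|_\infty}{\|\Phi(t,h)\|_\infty}
=\frac{\Gamma(x^t,y^{h'})/\Gamma(x^t,y^h)}{\Gamma(x^m,y^{h'})/\Gamma(x^m,y^h)} .
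\]
If $h<h'<t$, then $\kappa(t;h,h')\asymp1$ by Lemma \ref{l:move}. If $t<h<h'$, that lemma lets us replace $x^t$ by $x(c')$ and $x^m$ by $x(c)$ in the last expression, up to $\asymp$. The list $(x(c),x(c'),y^h,y^{h'})$ has the same type as $(x(c),x(c'),y,y(\omega))$. So, for $t<h<h'$, the number $\kappa(t;h,h')$ is infinite or infinitesimal exactly when $S_\omega(c')/S_\omega(c)$ is. If it is infinite there is nothing more to prove. We assume it is finite, and show that its standard part is $1$ and that the assertions about $u$ hold.

In each of the two ranges $h<h'<t$ and $t<h<h'$, the value $\st\kappa$ is independent of the indices, by (c). It equals its own square, because $\kappa(t;h,h'')=\kappa(t;h,h')\kappa(t;h',h'')$. So it is $1$ in the first range, and some $\theta\in\{0,1\}$ in the second.

For $1\le t\le m-2$ let $w_t$ be the largest of the norms of $\Phi(t,t-1)$, $\Phi(t,t)$ and $\Phi(t,t+1)$. By (c) and the previous paragraph there are $A,B,C\in\R^q$, independent of $t$ and not all zero, such that
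\[
\st\frac{\Phi(t,h)}{w_t}=
\begin{cases}
A,&h<t,\\ B,&h=t,\\ C,&h=t+1,\\ \theta C,&h>t+1 .
\end{cases}
\]
Here $A$ and $C$ are non-negative multiples of $u(c)$ and $u(c')$.

Each of the $q$ coordinates of this array is a real matrix of rank at most $D$, since taking standard parts preserves the vanishing of minors. Subtract the entry at $(t,h-1)$ from the entry at $(t,h)$, for all $h\geq1$. The result has $B-A$, $C-B$ and $(\theta-1)C$ on three consecutive diagonals, and zeros elsewhere. If one of these three vectors were non-zero, then some coordinate would contain a non-singular triangular submatrix of order $m-3>D$. Hence $A=B=C=\theta C\ne0$.

It follows that $\theta=1$ and $u(c)=u(c')$. By (b), the coordinates of $B$ other than the $i$th are non-positive, and the sum of all its coordinates is non-negative. As $B\ne0$, its $i$th coordinate is positive. Since $B$ is a positive multiple of $u(c)$, this completes the proof.
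\end{proof}

\end{document}
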